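\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{\large Shock-free bounce of inhomogeneous stars\\ beyond the quantum Oppenheimer-Snyder model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent In the quantum Oppenheimer-Snyder model a homogeneous star bounces in a continuous geometry, and the discontinuity seen in Painlev\'e-Gullstrand coordinates is not a shock. This has come to be regarded as an accident of the model: marginally bound stars with continuous density always develop shell-crossing singularities, and the same has been conjectured for every binding energy. Here we show that the conjecture is false. We find necessary and sufficient conditions for a dust star of arbitrary binding energy to bounce without shell crossing in effective loop quantum gravity. Every smooth density profile that is positive at the centre and below two thirds of the critical density satisfies them for an open, though narrow, set of initial velocities. The density and curvature of the star stay bounded for all time, the star joins a static exterior without a surface layer, and the discontinuity is again a coordinate effect. We also prove that this structure is forced: asymptotically flat data that are continuously differentiable on the whole initial slice always develop infinite curvature.
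\end{abstract}

\maketitle

Loop quantum gravity suggests that a collapsing star stops contracting when its density becomes Planckian, and bounces. The simplest description of this process is the quantum-corrected Oppenheimer-Snyder (OS) model~\cite{OS,Kelly,Lewandowski}, in which the star is a homogeneous ball of dust. In Painlev\'e-Gullstrand (PG) coordinates its metric components jump at the surface of the star after the bounce, and the jump was first read as a shock wave~\cite{Kelly,Husain}. Fazzini, Rovelli and Soltani~\cite{FRS} showed that the geometry is continuous and that the jump belongs to the coordinates. A shock-free description in comoving coordinates was given in~\cite{Giesel}.

It has been disputed whether this says anything about other stars. Fazzini, Husain and Wilson-Ewing~\cite{FHW} proved that, in the marginally bound case, every continuous density profile of compact support develops a shell-crossing singularity, however close it is to the OS profile. No change of coordinates removes such a singularity. Cipriani, Fazzini and Wilson-Ewing found shocks numerically for a range of bound and unbound stars, and conjectured that the theorem holds for any binding energy (Sec.~IV of~\cite{CFW}). The marginally bound result has since been extended to an asymmetric bounce~\cite{FGR}. Other recent work continues the spacetime past the crossing~\cite{Fazzini,LiuQu,Bobula}, or changes the dynamics to prevent it~\cite{Sherif}.

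Here we show that, with the dynamics unchanged, the conclusion of~\cite{FRS} holds for an open set of inhomogeneous stars, including stars whose density falls smoothly to zero. This disproves the conjecture. The proof rests on an exact criterion for shell crossing, valid for all binding energies. We also prove a corrected form of the conjecture.

We begin by recalling the quantum OS model and its inhomogeneous version. We then derive the criterion, attach the exterior, and construct the stars. Finally we show that an isolated star can avoid a singularity only if its exterior is static. Three appendices contain the longer computations.

We use Planck units and write the critical density as $\rho_c=3/(8\pi\Delta)$, with $\ell=\sqrt\Delta$ of the order of the Planck length. (The parameter $A$ of~\cite{FRS} is $4\Delta$.) A marginally bound OS star of mass $M$ that bounces at proper time $T=0$ has density
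\be
\rho_{\rm OS}(T)=\frac{\rho_c}{1+9T^2/4\Delta}\,.
\label{rhoOS}
\ee
Its exterior is static, with $-g_{tt}=1-2M/r+4\Delta M^2/r^4$. Inside the star the PG slices follow the dust, which turns around. Outside they follow observers who are still falling in. This is the origin of the jump~\cite{FRS}.

A general spherical dust cloud has the Lema\^itre-Tolman-Bondi metric and density
\begin{gather}
\diff s^2=-\diff T^2+\frac{r'^2}{1+\eps}\diff R^2+r^2\diff\Omega^2,
\label{LTB}\\
\rho=\frac{m'}{4\pi r^2r'}\,.
\end{gather}
Here $R$ labels the shells, $r(T,R)$ is the area radius, and dots and primes denote $\partial_T$ and $\partial_R$. The mass $m(R)>0$ and the energy $\eps(R)>-1$ are conserved, and $m'\ge0$. Marginally bound means $\eps=0$. Define
\be
X=\frac{2m}{r^3}+\frac{\eps}{r^2}\,,\qquad y=\frac m{r^3}\,,\qquad Y=X+y\,.
\ee
The effective equations of~\cite{Giesel,FHW,CFW} are, on each shell,
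\be
X=\frac{\sin^2\theta}{\Delta}\,,\quad
H\equiv\frac{\dot r}{r}=-\frac{\sin2\theta}{2\ell}\,,\quad
\dot\theta=\ell\,Y ,
\label{eom}
\ee
where $\theta=-\ell b/r$ in terms of the connection variable $b$ of~\cite{CFW}, and the Immirzi parameter is set to one. They imply
\be
\dot r^2=r^2X(1-\Delta X)\,.
\label{Fried}
\ee

Since $r\partial_rX=-2Y$ is negative wherever $X\geq0$, the first of Eqs.~\eqref{eom} fixes $r$ as a function of $\theta$, $m$ and $\eps$. The phase $\theta$ increases with time. The shell contracts for $\theta<\pi/2$, bounces at $\theta=\pi/2$, at a time $T_B(R)$, and expands symmetrically. If $\eps\ge0$, the range $0<\theta<\pi$ covers all times and $r\to\infty$ at its ends. If $\eps<0$, the values $\theta=0,\pi$ are turning points at $r=2m/|\eps|$, reached in finite time. We call this range of $\theta$, with the turning points if there are any, the \emph{cycle} of the shell. The rate $|H|$ takes its largest value $1/2\ell$ at $\theta=\pi/4$ and $3\pi/4$. A subscript $1$ denotes evaluation at $\theta=3\pi/4$.

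By a \emph{star} we mean a ball $R\le R_*$ in which $m/R^3>0$, $\eps/R^2$ and $T_B$ are smooth functions of $R^2$. Equations~\eqref{eom} are invariant under
\be
(r,m,\eps)\to(\lambda r,\lambda^3m,\lambda^2\eps)\,,
\label{scale}
\ee
so $r/R$ is smooth and positive, and the centre is regular. The metric \eqref{LTB} can then fail only where $r'=0$. We show in Appendix~\ref{curv} that \emph{the Kretschmann scalar diverges at a zero of $r'$ unless $m'=\eps'=0$ on that shell}. This includes vacuum shells with $\eps'\neq0$, because the effective vacuum geometry depends on $\eps$~\cite{Cafaro,CFW}.

Our main step is to determine the sign of $r'$ without solving Eq.~\eqref{Fried}. Let
\be
\sigma=\frac{m'}{r}+\frac{\eps'}{2}\,,\qquad
v=\frac{\sigma}{r^2Y}\,,\qquad
\alpha=\frac{m'}{3m}\,.
\ee
In Appendix~\ref{sep} we prove that
\be
r'=J-\dot r\,T_B'\,,\qquad J=r\big[(1-\eta)\,v+\eta\,\alpha\big],
\label{master}
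\ee
where $\eta(\theta,m,\eps)$ is the explicit integral \eqref{eta}. It is symmetric about the bounce, vanishes where $\dot r=0$, and obeys
\be
0\le\eta\le\tfrac34\cos^2\theta\,.
\label{etabound}
\ee
Thus $J/r$ is a weighted mean of $v$ and $\alpha$. Moreover, the $R$ derivative of Eq.~\eqref{Fried} is $\dot r\dot r'-\ddot rr'=(1-2\Delta X)\sigma$. Away from the zeros of $\dot r$ this reads
\be
\frac{\partial}{\partial T}\Big(\frac{r'}{\dot r}\Big)
=\frac{\partial}{\partial T}\Big(\frac{J}{\dot r}\Big)
=\frac{\sigma\cos2\theta}{\dot r^2}\,.
\label{ratio}
\ee
These relations give the criterion.

\smallskip
\noindent{\bf(I)} \emph{A shell has $r'>0$ throughout its cycle if and only if}
\be
\begin{cases}
\eps'\ge0\ \text{ and }\ (m',\eps')\neq(0,0) & \text{if }\eps\ge0,\\
(m/|\eps|)'>0 & \text{if }\eps<0,
\end{cases}
\label{c1}
\ee
\emph{and}
\be
|T_B'|<W\equiv2\ell\,\big[(1-\eta_1)\,v_1+\eta_1\alpha\big].
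\label{c2}
\ee
\emph{Whenever \eqref{c1} holds, $W$ is strictly positive.}
\smallskip

To prove this, note first that $\sigma$ is a nonincreasing function of $r$. Hence \eqref{c1} says precisely that $\sigma>0$ throughout the cycle.

Suppose that $r'>0$ throughout the cycle. Where $\dot r=0$, Eq.~\eqref{master} gives $r'=rv$, so $\sigma>0$ there. For $\eps<0$, this condition at the turning point is \eqref{c1}. For $\eps\ge0$, the condition at the bounce excludes $m'=\eps'=0$. If we had $\eps'<0$, then at late times $\sigma\cos2\theta\to\eps'/2<0$ with $\dot r$ positive and bounded, and Eq.~\eqref{ratio} would drive $r'/\dot r$ to $-\infty$. So \eqref{c1} holds. At $\theta=\pi/4$ and $3\pi/4$, Eq.~\eqref{master} gives $r'=r_1(W\pm T_B')/2\ell$, so \eqref{c2} holds too.

Conversely, assume \eqref{c1}. Then $v>0$ and $\alpha\ge0$, and Eq.~\eqref{etabound} shows that $J$ and $W$ are positive. By Eq.~\eqref{ratio}, $J/\dot r$ decreases for $\pi/2<\theta<3\pi/4$ and increases afterwards. Its minimum during the expansion is therefore $2\ell J_1/r_1=W$. Since $J$ is symmetric about the bounce,
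\be
J\ge W|\dot r|
\label{JW}
\ee
on the whole cycle. With \eqref{c2} this gives $r'\ge J-|\dot r||T_B'|>0$, and the proof is complete.

The necessity argument uses only phases $\theta\ge\pi/4$. For data given before the Planck regime, the conditions are thus necessary for the future evolution alone. They are the counterpart, for the bounce, of the classical conditions of Hellaby and Lake~\cite{HL}.

For $\eps\equiv0$ we have $v=\alpha$ and $W=2\ell m'/3m$, which is the threshold found in~\cite{FHW}. In that case the window \eqref{c2} closes as the density goes to zero. In general it does not. On a shell with $m'=0$ and $\eps'>0$, the bound $\eta_1\le3/8$ gives $W\ge\frac54\ell v_1>0$. A gradient of the energy can keep the shells apart where a gradient of the mass no longer does.

Let us now attach the exterior to a star with $r'>0$. We make no assumption about the density at its surface. Let $M=m(R_*)$, $\eps_*=\eps(R_*)$ and $E=\sqrt{1+\eps_*}$. The vacuum solution with these constant values of $m$ and $\eps$ is~\cite{Cafaro,CFW}
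\begin{gather}
\diff s^2=-F\diff t^2+F^{-1}\diff r^2+r^2\diff\Omega^2,\nonumber\\
F=1-\frac{2M}{r}+\frac{\Delta\,(2M+\eps_*r)^2}{r^4}\,.
\label{F}
\end{gather}
If $M>\ell(2+\eps_*)$, then $F(M)<0$ and there are horizons. At the surface, Eq.~\eqref{Fried} is $\dot r^2=E^2-F$, the equation of a radial geodesic of energy $E$. The advanced and retarded Eddington-Finkelstein times $w_\pm$ obey $\dot w_\pm=1/(E\mp\dot r)$ along this geodesic. The advanced chart therefore covers the contraction and the retarded chart covers the expansion. They overlap at the bounce, where $F=E^2>0$. So the geodesic exists for the whole cycle in the analytic extension of \eqref{F}.

We glue the star along this geodesic, keeping the side into which the unit normal $\nu$ with $\nu(r)=E$ points. On both sides the induced metric is $-\diff T^2+r^2\diff\Omega^2$. On both sides the $TT$ component of the extrinsic curvature vanishes, because the surface is geodesic. The angular part is $r\,\nu(r)\diff\Omega^2$, and inside the star $\nu(r)=\sqrt{1+\eps_*}=E$ by Eq.~\eqref{LTB}. The junction conditions~\cite{Israel} hold at all times, with no surface layer. In Gaussian normal coordinates the metric has Lipschitz first derivatives, exactly as in the OS model.

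In generalized PG coordinates the same geometry is
\be
\diff s^2=-\diff T^2+\frac{(\diff r+N^r\diff T)^2}{1+\eps}+r^2\diff\Omega^2 .
\ee
Inside the star $N^r=-\dot r$. Outside, the evolution of infalling data gives $N^r=\sqrt{E^2-F}$, and the time coordinate is $T_{\rm ext}=Ew_+-\int\diff r/(E+N^r)$. Along the surface,
\be
\frac{\diff T_{\rm ext}}{\diff T}=\frac{E}{E-\dot r}-\frac{\dot r}{E+|\dot r|}
=\begin{cases}1&\dot r\le0,\\ 1+2\dot r^2/F&\dot r>0,\end{cases}
\label{clock}
\ee
until the expanding surface reaches a horizon. After the bounce the two clocks disagree, and $N^r$ jumps by $2\dot r$ across a surface at which the geometry is differentiable. The explanation given in~\cite{FRS} therefore applies to every star that satisfies (I).

It remains to see which density profiles such stars can have. We prescribe the density $\rho_0(R)$ on an initial slice where $r=R$, and write $\bar\rho_0=3m/4\pi R^3$ for the mean density within $R$. The initial velocity is then determined by $\eps$, and we choose it so that all shells bounce together.

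\smallskip
\noindent{\bf(II)} \emph{Let $\rho_0\ge0$ be smooth on the ball $R\le R_*$ and positive at the centre. Let $\tau_0>0$, and suppose that either}
\be
\rho_0\le\bar\rho_0\le\rho_{\rm OS}(\tau_0)
\label{h1}
\ee
\emph{throughout the ball, or}
\be
\max\rho_0<\frac{2}{3}\,\frac{\rho_{\rm OS}(\tau_0)}{1+\arsinh(3\tau_0/2\ell)}\,.
\label{h2}
\ee
\emph{Then there is a unique $\eps(R)\ge0$ such that the star with density $\rho_0$ at $T=-\tau_0$ has $T_B\equiv0$. For all $T$ this star has $r'>0$, $\rho\le\rho_c$, and Kretschmann scalar at most $C/\Delta^2$, with $C$ a numerical constant.}

\emph{Suppose also that $\bar\rho_0<\rho_{\rm OS}(\tau_0)$, as is automatic under \eqref{h2}. Then all stars whose initial $m/R^3$ and $\theta$ are sufficiently close to these in $C^1[0,R_*]$ have $r'>0$ and bounded density and curvature for all $T$.}
\smallskip

The proof is in Appendix~\ref{data}. For a suitable $\tau_0$, condition \eqref{h1} covers every nonincreasing profile below $\rho_c$, and condition \eqref{h2} covers every profile below $2\rho_c/3$, whatever its shape. For a dilute star we can take $\tau_0\gg\ell$, and the initial slice is then in the classical regime.

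Taking $\rho_0$ to vanish smoothly at the surface, we obtain counterexamples to the conjecture of~\cite{CFW}. As in the data considered there, $\eps$ is continuous and becomes constant at a finite radius, where $\eps'$ jumps. No dust shells ever cross, and this fact is independent of how one interprets the PG discontinuity. The profile may also vanish on an outer layer of the ball. The dust clock is then smooth wherever there is matter, and the mismatch \eqref{clock} occurs in vacuum.

In particular, we can smooth the edge of the OS star. Let $\rho_0$ equal $\rho_{\rm OS}(\tau_0)$ for $R\le R_*-\delta$ and decrease smoothly to zero at $R_*$. With $\eps=0$ this star is singular for every $\delta>0$~\cite{FHW}. But \eqref{h1} holds, and $m/R^3$ differs from its OS value by $O(\delta)$. The function $\eps$ given by (II) depends smoothly on $m/R^3$, so it is $O(\delta)$. A change of order $\delta$ in the initial velocity thus removes the singularity. As $\delta\to0$, the radii $r(T,R)$ converge to those of the OS star, uniformly on bounded time intervals, while the curvature stays below a fixed bound.

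One might hope to do better, by removing the jump in $\eps'$ and with it the need for two clocks. For an isolated star this is impossible.

\smallskip
\noindent{\bf(III)} \emph{Take data with $r=R$ and $0\le\theta<\pi/2$ at a time $T_0$, with $m>0$ and $\theta$ continuously differentiable on an interval $I$. Suppose that no shell of $I$ meets a curvature singularity in the future. Then either $m$ and $\eps$ are constant on $I$, or $m'$ and $\eps'$ have no common zero in $I$. If $I=(R_0,\infty)$ and}
\be
\liminf_{R\to\infty}\ \omega\ln^2\!R=0\,,\qquad
\omega\equiv\frac{m}{R^3}+\frac{|\eps|}{R^2}\,,
\label{decay}
\ee
\emph{then only the first case can occur.}
\smallskip

Indeed, let $T_1(R)$ be the time at which $\theta=3\pi/4$, and let $g(R)$ be the value of $r'/r$ at that time. Differentiating $r(T_1(R),R)=r_1(R)$ gives
\be
g=(\ln r_1)'-T_1'/2\ell\,,
\ee
which is continuous. On a shell with $(m',\eps')\ne(0,0)$, $r'$ starts from $1$ and by assumption never vanishes, so $g>0$. On a shell with $m'=\eps'=0$, $r'=-\dot rT_B'$ starts from $1$ and changes sign at the bounce, so $g<0$. Hence $g$ has no zeros and has a single sign on $I$. This proves the alternative.

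Suppose now that $g>0$ on $(R_0,\infty)$. Then $T_1\le{\rm const}+2\ell\ln r_1$ for large $R$. While $R/2\le r\le R$ we have $H^2\le X\le16\,\omega$. For small $\omega$ it follows that $r_1<R/2$, and that the shell needs a time at least $\ln2/(4\sqrt\omega)$ to halve its radius. Therefore
\be
\frac{\ln2}{4\sqrt\omega}\le{\rm const}+2\ell\ln R
\ee
whenever $R$ is large and $\omega$ is small. This contradicts \eqref{decay} and completes the proof.

Condition \eqref{decay} holds for all asymptotically flat data, and its rate is sharp. The cloud with $\eps=0$, $T_B=(\ell/3)\ln(1+m/\ell)$, $m'>0$ and $m\to\infty$ satisfies (I). On any slice $T_0<0$ it has $\omega\ln^2\!R\to2/(9\Delta)$.

Statement (III) has three consequences. First, the data of Sec.~IV of~\cite{CFW} have $\eps$ constant across the layer in which the density falls to zero. They violate the alternative, which proves that the crossing found there numerically must occur. Second, asymptotically flat data with a regular centre that are continuously differentiable for all $R>0$ always become singular, since $m$ is not constant. This is the corrected form of the conjecture. The singularity need not involve the dust: if the jump in $\eps'$ is rounded off in a vacuum layer, it appears in that layer. Third, if such data are continuously differentiable except at finitely many radii, and no singularity forms, then the solution beyond the last of these radii is the static one \eqref{F}. The PG discontinuity of~\cite{FRS} is thus present in every nonsingular bounce of this kind.

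These results have limits. The set of shock-free stars is open but narrow. Since $W\le2\ell\,[\ln(m^{1/3}r_1)]'$, the bounce times of two shells can differ only by a Planck time multiplied by a logarithm. A macroscopic star prepared without regard to \eqref{c2} will develop crossings, and its fate is the subject of~\cite{Fazzini,LiuQu,Bobula}. The stability in (II) is within spherical dust stars with a static exterior. Also, the extension of \eqref{F} keeps the singularity at $r=0$ that it has in the OS model, in a region that no shell enters.

The mechanism depends on how $\eps$ enters the dynamics. Suppose instead that $\dot r^2=\eps+1-F(r,m)$, with a vacuum independent of $\eps$. On a shell with $m'=0$ we would have $\dot r\dot r'-\ddot rr'=\eps'/2$. For $\eps'\ge0$ this gives $r'\le0$ at the bounce, and for $\eps'<0$ it drives $r'/\dot r$ to $-\infty$ during the expansion. An obstruction of this type is known from Ori's work on charged dust~\cite{Ori}, which also exploits the fact that the separation of the shells is given by a quadrature. Effective loop quantum gravity escapes it through the factor $\cos2\theta$ in Eq.~\eqref{ratio}, which changes sign in the Planck regime.

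The OS star avoids a shock because all its shells bounce together. Homogeneity is only one way of arranging this.

\appendix

\section{Separation of neighbouring shells}
\label{sep}

Regard $r$ as the function of $\theta$ and $R$ defined by $X=\sin^2\theta/\Delta$. Differentiating at fixed $\theta$ gives $2\sigma/r^2-2Y\partial_R\ln r=0$, that is, $\partial_R\ln r=v$. Since $r^2Y=3m/r+\eps$,
\be
v-\alpha=\frac{\beta}{r^2Y}\,,\qquad \beta\equiv\frac{\eps'}{2}-\eps\alpha\,,
\label{beta}
\ee
and $\beta$ is constant along the shell. The time elapsed since the bounce is $\tau=\int_{\pi/2}^\theta\diff\tilde\theta/(\ell\tilde Y)$, where a tilde denotes evaluation at $\tilde\theta$. At fixed $\theta$ we have $\partial_RY=\partial_Ry=-3y(v-\alpha)$, so
\be
\partial_R\tau=\frac{3\beta}{\ell}\int_{\pi/2}^{\theta}\frac{\tilde y\,\diff\tilde\theta}{\tilde r^2\tilde Y^3}\,.
\label{dtau}
\ee
Now differentiate $r(T_B+\tau,R)$ at fixed $\theta$. This gives $r'+\dot r\,(T_B'+\partial_R\tau)=rv$, and hence
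\be
r'=J-\dot r\,T_B'\,,\qquad J=r\,(v-H\partial_R\tau)\,.
\label{J}
\ee
By Eqs.~\eqref{beta} and \eqref{dtau}, $H\partial_R\tau=\eta\,(v-\alpha)$ with
\be
\eta=\frac{3H}{\ell}\int_{\pi/2}^{\theta}\frac{\tilde y}{\tilde Y^2}\,\frac{r^2Y}{\tilde r^2\tilde Y}\,\diff\tilde\theta\,.
\label{eta}
\ee
This is Eq.~\eqref{master}.

The function $\eta$ is unchanged by $\theta\to\pi-\theta$, so we may take $\theta\ge\pi/2$. Then $\tilde r\le r$. The quantity $r^2Y=3m/r+\eps$ is positive and decreasing in $r$, so the second fraction in Eq.~\eqref{eta} is at most one. Also $Y^2=(X+y)^2\ge4Xy$, so the first fraction is at most $\Delta/(4\sin^2\tilde\theta)$. Therefore
\be
0\le\eta\le\frac{3\ell H}{4}\,(-\cot\theta)=\frac34\cos^2\theta\,,
\ee
for either sign of $\eps$.

A bound shell repeats its cycle, and $T_B$ increases by one period each time. By Eq.~\eqref{dtau}, the $R$ derivative of the period has the sign of $\beta$. A bound shell that satisfies (I) therefore does so in all later cycles if and only if $\beta=0$.

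\section{Curvature at a zero of $r'$ and curvature bounds}
\label{curv}

Write Eq.~\eqref{Fried} as $\dot r^2=\eps+U$, with $U(r,m,\eps)=2m/r-\Delta r^2X^2$. In the comoving orthonormal frame of \eqref{LTB} the Riemann tensor is diagonal, and the Kretschmann scalar is
\be
\mathcal K=4\,(2K_1^2+K_2^2+K_3^2+2K_4^2)\,,
\ee
where
\begin{align}
K_1&=\frac{\ddot r}{r}=\frac{U_r}{2r}\,,&
K_2&=\frac{\ddot r'}{r'}=\frac{U_{rr}}{2}+\frac{P_r}{r'}\,,\nonumber\\
K_3&=\frac{U}{r^2}\,,&
K_4&=\frac{U'}{2rr'}=K_1+\frac{P}{rr'}\,.
\end{align}
Subscripts denote partial derivatives, and $2P=U_mm'+U_\eps\eps'$. Only first derivatives of $m$, $\eps$ and $T_B$ enter. Using $rX_r=-2Y$ and $r\sigma_r=-m'/r$, we find
\begin{align}
P&=m'/r-2\Delta X\sigma\,,\nonumber\\
rP_r&=(2\Delta X-1)\,m'/r+4\Delta Y\sigma\,.
\end{align}
If $\mathcal K$ does not diverge as $r'\to0$ along a shell, then $P=P_r=0$ at that point. Substituting $m'/r=2\Delta X\sigma$ into the second line gives
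\be
2\Delta\sigma\,(X+2y+2\Delta X^2)=0\,.
\ee
The bracket is positive, so $\sigma=0$. Then $P=0$ gives $m'=0$, and hence $\eps'=0$. This proves the claim in the text.

Now suppose that $\eps\ge0$, that \eqref{c1} holds, and that $T_B'=0$. Then $2y$ and $\eps/r^2$ lie between $0$ and $X\le1/\Delta$, so $Y\le3/(2\Delta)$. Both $v$ and $\alpha$ are at least $m'/(r^3Y)$, and so is their weighted mean $r'/r$. Hence
\be
\rho\le Y/4\pi\le\rho_c\,.
\ee
By Eq.~\eqref{etabound} we also have $r'/r\ge v/4$, that is, $\sigma/(rr')\le4Y$. Since $0\le m'/r\le\sigma$, we have $|P|\le2\sigma$ and $|rP_r|\le7\sigma$. Thus
\be
\Big|\frac{P}{rr'}\Big|\le\frac{12}{\Delta}\,,\qquad
\Big|\frac{P_r}{r'}\Big|\le\frac{42}{\Delta}\,.
\ee
The terms $U/r^2$, $U_r/r$ and $U_{rr}$ are linear combinations, with numerical coefficients, of $y$, $\Delta y^2$, $\Delta y\eps/r^2$ and $\Delta\eps^2/r^4$. Each of these is at most $1/\Delta$. Therefore $\mathcal K\le C/\Delta^2$.

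If we assume only $|T_B'|\le W/2$, then $r'\ge J/2$ by Eq.~\eqref{JW}. The bounds on $\rho$ and on the $K_i$ then hold with an extra factor of two.

\section{Initial data with a simultaneous bounce}
\label{data}

Let $r(\tau;m,\eps)$ be the radius of a shell at time $\tau$ from its bounce. It is smooth in all its arguments and even in $\tau$. Its derivatives $r_m$ and $r_\eps$ are the values of $J$ for $(m',\eps')=(1,0)$ and $(0,1)$. In particular $r_\eps>0$, by Eqs.~\eqref{master} and \eqref{etabound}.

We must solve $r(\tau_0;m(R),\eps)=R$ for $\eps$. At $\eps=0$ we have $r^3=3m/4\pi\rho_{\rm OS}(\tau_0)$. This is at most $R^3$, because $\bar\rho_0\le\rho_{\rm OS}(\tau_0)$ under either hypothesis of (II). As $\eps\to\infty$ we have $r^2\ge\Delta\eps\to\infty$. So there is a unique solution $\eps\ge0$, and it is positive where $\bar\rho_0<\rho_{\rm OS}(\tau_0)$. By the scaling \eqref{scale} and the implicit function theorem, $\eps/R^2$ is a smooth function of $m/R^3$. These data therefore define a star with $T_B\equiv0$.

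On the initial slice $J=r'=1$, so $m'$ and $\eps'$ do not both vanish. Condition \eqref{c1}, and with it \eqref{c2}, will follow once we show that $\eps'\ge0$.

Assume \eqref{h1}. By Eqs.~\eqref{master} and \eqref{beta}, the relation $J=1$ reads
\be
1=R\alpha+(1-\eta)\,\frac{\beta}{RY}\,.
\ee
Since $R\alpha=\rho_0/\bar\rho_0\le1$, we get $\beta\ge0$, and so $\eps'=2\beta+2\eps\alpha\ge0$. The inequality is strict if $\eps>0$, because $\alpha=0$ implies $\beta>0$.

Assume \eqref{h2} instead. We write $J=1$ as $r_mm'+r_\eps\eps'=1$ and estimate $r_m$ at $\tau=\tau_0$. Equations~\eqref{dtau} and \eqref{J}, with $\beta=-\eps/3m$, give
\be
r^2r_m=\frac1Y+\frac H\ell\int_{\pi/2}^{\theta}
\Big(\frac{r}{\tilde r}\Big)^3\frac{\eps}{\tilde r^2}\,\frac{\diff\tilde\theta}{\tilde Y^3}\,.
\ee
For $\eps\ge0$ we have $\eps/r^2\le X\le Y$. Also $r^2X=2m/r+\eps$ decreases with $r$, so $(r/\tilde r)^2\le\tilde X/X$. The integrand is therefore at most $X^{-3/2}\tilde X^{-1/2}$. Put $z=-\cot\theta$, so that $1/X=\Delta(1+z^2)$, $\ell H=z/(1+z^2)$ and $\diff\theta=\diff z/(1+z^2)$. Then
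\begin{align}
r^2r_m&\le\Delta\big[1+z^2+z\sqrt{1+z^2}\,\arsinh z\big]\nonumber\\
&\le\Delta(1+z^2)(1+\arsinh z)\,.
\end{align}
Moreover $\dot z=Y/(\ell X)\le3/2\ell$, so $z\le3\tau_0/2\ell$. With $m'=4\pi R^2\rho_0$, $r=R$ and Eq.~\eqref{rhoOS}, we obtain
\be
r_mm'\le\frac32\,\frac{\rho_0}{\rho_{\rm OS}(\tau_0)}\Big(1+\arsinh\frac{3\tau_0}{2\ell}\Big)<1\,.
\ee
Hence $\eps'>0$.

In both cases (I) gives $r'>0$ for all $T$, and Appendix~\ref{curv} gives the bounds on the density and the curvature.

It remains to prove stability when $\bar\rho_0<\rho_{\rm OS}(\tau_0)$. Let $\mu=m/R^3$ and $\kappa=\eps/R^2$, and let $\theta_0$ be the initial phase. By the scaling \eqref{scale}, the quantities $\kappa=\sin^2\theta_0/\Delta-2\mu$, $T_B$, $r_1/R$ and $\eta_1$ are smooth functions of $\mu$ and $\theta_0$. Consider the inequalities
\be
\kappa>0\,,\qquad 2\kappa+R\kappa'>0\,,\qquad R|T_B'|<\tfrac12RW\,.
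\ee
Their terms are continuous on $[0,R_*]$ and depend continuously on $(\mu,\theta_0)$ in the $C^1$ norm. At the centre, $R\alpha$ and $Rv_1$ equal one, so $RW=2\ell$ there. We have shown that the unperturbed star satisfies these inequalities on the whole compact interval. They therefore hold for all nearby stars. They imply $\eps>0$, $\eps'>0$ and $|T_B'|<W/2$, so (I) and Appendix~\ref{curv} apply. This completes the proof of (II).

\end{document}
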